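# Nonexistence of fake compact symmetric spaces of non-hermitian type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact locally symmetric manifold is called fake if it has the Betti numbers of its compact dual. We study fakes of nonzero Euler characteristic outside the hermitian case. We prove that there is no fake quaternionic projective space of dimension at least eight and no fake Cayley plane. More generally, no irreducible non-hermitian compact symmetric space of nonzero Euler characteristic has a fake, except possibly a sphere. For irreducible arithmetic lattices, spheres and products are covered as well, with one possible exception: a non-congruence hyperbolic 4-manifold glued from two regular 120-cells. The proof uses Prasad's volume formula, the integrality theorem of Deligne and Ribet, and the ring of icosians.

*Keywords:* arithmetic lattices, volume formula, Euler characteristic, rational homology spheres.

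*2020 Mathematics Subject Classification:* Primary 22E40; Secondary 11F06, 11F75, 57K50.

## 1. Introduction

**1.1.** Let $X$ be a symmetric space of noncompact type, $\overline{\mathcal G}$ the identity component of its isometry group, and $X_u$ its simply connected compact dual. If $\Pi\subset\overline{\mathcal G}$ is a torsion-free cocompact lattice, invariant forms give an injection $H^*(X_u,\mathbb C)\to H^*(X/\Pi,\mathbb C)$. We call $X/\Pi$ a *fake* $X_u$ if the two spaces have the same Betti numbers, that is, if this map is onto. A fake satisfies $\chi(X/\Pi)=\chi(X_u)$.

**1.2.** We assume throughout that $\chi(X_u)\ne0$, or equivalently that $\overline{\mathcal G}$ has a compact Cartan subgroup. Besides the hermitian ones, the irreducible $X_u$ with this property are:

- the Grassmannians of oriented $p$-planes in $\mathbb R^{p+q}$ with $pq$ even and $p,q\neq2$, including the spheres $S^{2m}$, $m\geqslant2$;
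- the quaternionic Grassmannians;
- eight exceptional spaces, including the Cayley plane.

If $\overline{\mathcal G}$ contains an irreducible arithmetic lattice, all its simple factors have the same Cartan type, which we call the *type* of $X$. Under our assumption, spaces of type $A$ are hermitian.

**1.3.** Our results are the following.

**Theorem 1.** *Let $X$ be irreducible, with $\chi(X_u)\neq0$, and neither hermitian nor a real hyperbolic space. Then $\chi(X/\Pi)\neq\chi(X_u)$ for every torsion-free cocompact lattice $\Pi\subset\overline{\mathcal G}$. In particular, there is no fake $X_u$.*

**Theorem 2.** *Let $\Pi\subset\overline{\mathcal G}$ be an irreducible, torsion-free, cocompact arithmetic lattice with $\chi(X/\Pi)=\chi(X_u)\ne0$. If $X$ is not of type $A$, it is the real hyperbolic space $\mathbf H^4$.*

**Theorem 3.** *Let $\mathbf H^4/\Pi$ be a compact orientable arithmetic manifold of Euler characteristic $2$. Then $\Pi$ is conjugate to a subgroup of index $28800$ in the Coxeter group $[5,3,3,3]$, so the manifold is glued from two regular $120$-cells with dihedral angle $2\pi/3$. Moreover, $\Pi$ is not a congruence subgroup.*

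The lattices in Theorem 1 are arithmetic by [M], [C] and [GS], so Theorem 1 follows from Theorem 2. By Theorems 2 and 3, an irreducible congruence lattice never gives a non-hermitian fake of nonzero Euler characteristic. In particular, no congruence hyperbolic manifold of even dimension is a rational homology sphere.

We do not decide whether the non-congruence subgroup allowed by Theorem 3 exists; this is a finite problem. Non-arithmetic real hyperbolic manifolds, reducible lattices, and spaces with $\chi(X_u)=0$ are not treated.

**1.4.** Prasad and Yeung studied hermitian fakes in [PY1]–[PY4], and proved that an irreducible arithmetic one is of type $A_n$ with $n\leqslant4$. For type $A_1$ see [D]. Emery [E] drew attention to the problem for arbitrary symmetric spaces, and excluded arithmetic fakes of $S^{2m}$ for $m\geqslant3$. He also examined fields of definition in dimension four, and we do not claim the reduction to $\mathbb Q(\sqrt5)$ in §5 as new. Related computations of minimal covolumes are in [B] and [EK].

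The volume formula of [P], the index bounds of [BP] and [PY3], and the test on numerators in 2.4 are taken from this literature, as is the use of Hilbert class fields in §3.

**1.5.** In §3 we bound the field of definition $k$. In §4 we show that a large prime in the numerator of the single value $\zeta_k(-5)$ cannot be cancelled by the other factors of the volume. This disposes of all types but $B_2$ at once, without listing splitting fields of outer forms. In type $B_2$, numerators leave only $k=\mathbb Q(\sqrt5)$ (§5). There the maximal lattices in question all contain an icosahedral group, which leaves only one of them (§6). Its congruence subgroups are excluded in §7.

## 2. Preliminaries

**2.1.** From now on $\Pi$ is as in Theorem 2 and $X$ is not of type $A$. There are a number field $k$ of degree $d$ and an absolutely simple, simply connected, anisotropic $k$-group $G$ defining $\Pi$. Let $v_1,\dots,v_r$ be the archimedean places where $G$ is noncompact, and put $\mathcal G=\prod_j G(k_{v_j})$. The inverse image $\widetilde\Pi$ of $\Pi$ in $\mathcal G$ is arithmetic. We call $\Pi$ a *congruence subgroup* if $\widetilde\Pi$ contains $G(k)\cap U$ for some compact open subgroup $U$ of the finite adèle group of $G$.

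Since $\overline{\mathcal G}$ has a compact Cartan subgroup, $k$ is totally real, and at each real place $G$ is an inner form of the compact group. Hence the center of $\mathcal G$ has order $s^r$, where

$$s=1\ \ (G_2,F_4,E_8),\qquad s=2\ \ (B_n,C_n,E_7),\qquad s=3\ \ (E_6),\qquad s=4\ \ (D_n,\ n\geqslant4).$$

If $G$ is an inner form of the split group, put $\ell=k$. Otherwise let $\ell$ be the smallest extension over which it becomes one, or a cubic subextension of that field for triality forms. The field $\ell$ is totally complex for $E_6$ and for $D_n$ with $n$ odd, and totally real in all other cases.

We write $D_K$ and $h_K$ for the absolute discriminant and class number of a field $K$, and $h_{K,2}$ for the order of the 2-torsion of its class group. Put

$$\delta=D_k^{1/d},\qquad \Delta=D_\ell/D_k^{[\ell:k]},\qquad \zeta_{\ell|k}=\zeta_\ell/\zeta_k .$$

**2.2. Lemma 1.** *We have $d\geqslant2$.*

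*Proof.* A Galois-invariant vertex of the Dynkin diagram that is distinguished over every completion of $k$ is distinguished over $k$ ([H]; see also [PR], Proposition 7.1). In Bourbaki's numbering, take $\alpha_1$ for $B_n$ and $E_7$, and $\alpha_2$ for $C_n$, $D_n$ and $E_6$. By the tables of [T1], this vertex is distinguished in every $p$-adic form, and in every noncompact real form with a compact Cartan subgroup. For $G_2$, $F_4$ and $E_8$ all $p$-adic forms split, and we take any vertex distinguished at $v_1$. So $k=\mathbb Q$ would make $G$ isotropic. ∎

**2.3.** Let $\Gamma$ be a maximal lattice of $\mathcal G$ containing $\widetilde\Pi$, and put $m=[\Gamma:\widetilde\Pi]$. By [BP], Proposition 1.4, $\Gamma$ is the normalizer of $\Lambda=\Gamma\cap G(k)$, and $\Lambda=G(k)\cap\prod_vP_v$ for parahoric subgroups $P_v\subset G(k_v)$.

Let $q_v$ be the order of the residue field $\mathfrak f_v$. Let $M_v$ be the reductive quotient attached to $P_v$, and $\mathcal M_v$ the one attached to the special parahoric of the quasi-split inner form chosen in [P]. Put

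$$e'_v=q_v^{(\dim M_v-\dim\mathcal M_v)/2}\,\frac{\#\mathcal M_v(\mathfrak f_v)}{\#M_v(\mathfrak f_v)}.$$

This is a positive integer, equal to $1$ if $P_v$ is hyperspecial ([PY3], 2.5). The argument there also covers $G_2$, $F_4$ and $E_8$: the group $M_v$ is a subgroup of maximal rank of $\mathcal M_v$, and $e'_v$ is the part of its index prime to $q_v$.

Let $n$ be the absolute rank of $G$, let $a_1,\dots,a_n$ be the degrees of its Weyl group, and put

$$\mathcal A=\prod_{j}\frac{(2\pi)^{a_j}}{(a_j-1)!}.$$

Let $\mathcal Z=\prod_j\zeta_k(a_j)$, with the following changes for outer forms:

- for ${}^2D_n$, one factor $\zeta_k(n)$ is replaced by $\zeta_{\ell|k}(n)$;
- for ${}^2E_6$, the product $\zeta_k(5)\zeta_k(9)$ is replaced by $\zeta_{\ell|k}(5)\zeta_{\ell|k}(9)$;
- for triality forms, $\zeta_k(4)^2$ is replaced by $\zeta_{\ell|k}(4)$.

Let $\mathcal R$ be $2^{-dn}$ times the absolute value of the same product, with each argument $a$ changed to $1-a$. It is a rational number. Theorem 3.7 of [P] and the functional equations give

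$$\mu(\mathcal G/\Lambda)=D_k^{\frac12\dim G}\Delta^{\mathfrak s/2}\mathcal A^{-d}\,\mathcal Z\prod_ve'_v=\mathcal R\prod_v e'_v. \tag{1}$$

Here $\mathfrak s=2n-1$, $26$, $7$ in the three outer cases, and $\Delta=1$ otherwise. The Haar measure $\mu$ satisfies $|\chi(\Lambda)|=\chi(X_u)\mu(\mathcal G/\Lambda)$ ([BP], 4.2).

**2.4.** As $\chi(\Pi)=s^r\chi(\widetilde\Pi)$, our hypothesis gives

$$s^r\,m\,\mathcal R\prod_ve'_v=[\Gamma:\Lambda]. \tag{2}$$

Every prime dividing $[\Gamma:\Lambda]$ divides $s$ ([BP], Proposition 2.9). Hence:

**Proposition 1.** *Every prime dividing the numerator of $\mathcal R$ divides $s$.*

We also need the bound $[\Gamma:\Lambda]\leqslant s^rI\prod_ve'_v$, where

$$I=\begin{cases}1& G_2,\ F_4,\ E_8,\\ 2^{d-1}h_{k,2}& B_n,\ C_n,\ E_7,\\ 4^{d-1}h_{k,2}^2& \text{inner } D_n,\\ 4^d\Delta\, h_\ell&\text{outer forms.}\end{cases}$$

For $s=1$ we have $\Gamma=\Lambda$. The other cases follow from [BP], 2.9 and §5, as worked out in [PY3], 2.10, 4.1, 5.1, 6.2 and 7.1. Those estimates count classes in the Galois cohomology of the center under conditions at finite places only. The real forms enter only through the order $s^r$ of the center, so the estimates apply here. With (1) and (2) they give

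$$D_k^{\frac12\dim G}\,\Delta^{\mathfrak s/2}\,\mathcal Z\leqslant I\,\mathcal A^d. \tag{3}$$

**2.5.** We use the theorem of Deligne and Ribet [DR] in the following form.

*Let $K$ be totally real, $K'/K$ a finite abelian extension, $\psi$ a character of its Galois group, $a\geqslant2$ an integer and $p$ an odd prime. If $[K'(\mu_p):K']$ does not divide $a$, then $L(1-a,\psi)$ is integral at all primes above $p$.*

## 3. Discriminant bounds

**3.1.** A totally real field has root discriminant

- at least $\sqrt5$ if its degree is at least $2$;
- greater than $5.18$, $8.18$, $11.05$ if its degree is at least $4$, $6$, $7$ respectively.

See [PY3], §3. The three smallest discriminants of totally real cubic fields are $49$, $81$ and $148$.

The Brauer–Siegel inequality at the point $2$ and Zimmert's regulator bound [Z] give

$$h_K\leqslant100\,c_K^{[K:\mathbb Q]}\,D_K\,\zeta_K(2), \tag{4}$$

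where $c_K=e^{-0.46}/2\pi$ for totally real $K$, and $c_K=1/2\pi$ for totally complex $K$ (cf. [PY3], 4.1 and 5.6).

We have $\log(2\pi)^2<3.68$, and $\log\big((2\pi)^a/(a-1)!\big)<6.29$ for all $a$. Therefore

$$\log\mathcal A<6.29\,n-2.61. \tag{5}$$

In low rank we use the following sharper values.

| type | $B_2$ | $G_2$ | $B_3,\ C_3$ | $D_4$ |
|---|---|---|---|---|
| $\log\mathcal A<$ | 9.2356 | 9.9156 | 15.4753 | 21.0351 |

Finally, $\mathcal Z\geqslant\zeta_k(2)$ for inner forms. Since $\zeta_{\ell|k}(a)\geqslant\zeta_k(a)^{-1}$, outer forms satisfy $\mathcal Z\geqslant\zeta_k(2)\zeta(4)^{-d}$.

**3.2.** Suppose that $G$ is an inner form. We first show that $I\leqslant s^d$, and may assume $s>1$. Inserting (4) in (3), and using $d\geqslant2$ and $\zeta_k(2)\leqslant\zeta(2)^d$, we find

$$\delta^{\frac12\dim G-1}<1.43\,\mathcal A\quad(s=2),\qquad\quad \delta^{\frac12\dim G-2}<3.33\,\mathcal A\quad(s=4).$$

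For $B_2$ this gives $\delta^4<14700<11.05^4$. For $n\geqslant3$ we have $\frac12\dim G-2\geqslant17n/6$, so (5) gives $\log\delta<2.22$. Thus $\delta<11.05$ in all cases.

The Hilbert class field of $k$ is totally real, of degree $dh_k$ and root discriminant $\delta$. Hence $dh_k\leqslant6$. So $h_{k,2}\leqslant2$ and $I\leqslant s^d$.

Now (3) gives $\delta^{\frac12\dim G}\leqslant s\mathcal A$, and we obtain:

| type | $B_2$ | $G_2$ | $B_3,\ C_3$ | $D_4$ |
|---|---|---|---|---|
| $\delta<$ | 7.285 | 4.13 | 4.67 | 4.97 |

Every other type has $\dim G\geqslant9n$, and then (5) gives $\delta<4.1$. If $\dim G\geqslant16n$, it gives $\log\delta<0.79<\log\sqrt5$, which is impossible. This excludes $E_7$, $E_8$ and all $n\geqslant9$.

**3.3.** Suppose that $G$ is an outer form, and put $e=[\ell:k]$. Then $\mathfrak s/2>2$ and $\zeta_\ell(2)\leqslant\zeta_k(2)\zeta(2)^{(e-1)d}$. So (3) and (4) yield

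$$\delta^{\frac12\dim G-e}\leqslant100^{1/d}\cdot4\,c_\ell^{\,e}\,\zeta(2)^{e-1}\zeta(4)\,\mathcal A. \tag{6}$$

In type $D_4$ the field $\ell$ is totally real, and (6) gives

$$12\log\delta<18.403+\frac{4.606}{d}\quad(e=2),\qquad 11\log\delta<16.603+\frac{4.606}{d}\quad(e=3).$$

In both cases $D_k\leqslant31$ if $d=2$, and $D_k\leqslant146$ if $d=3$. If $d\geqslant4$ we get $\delta<5.11$, contrary to 3.1.

In the remaining cases $e=2$, and (5) and (6) give

$$\log\delta<\frac{6.29\,n-2.01}{\frac12\dim G-2}.$$

For $D_n$ the right side decreases with $n$. It is less than $1.44$ for $n=5$, and less than $0.74$ for $n=9$. So $\delta<4.3$ and $n\leqslant8$. For $E_6$ we get $\delta<2.7$, so $k=\mathbb Q(\sqrt5)$.

We have proved the following.

**Proposition 2.** *Suppose that $G$ is not of type $B_2$. Then $k$ is quadratic with $D_k\leqslant29$, or cubic with $D_k\in\{49,81\}$. The type of $G$ is $G_2$, $F_4$, $E_6$, or classical of rank at most $8$. In type $E_6$ we have $k=\mathbb Q(\sqrt5)$.*

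## 4. $G$ of type other than $B_2$

**4.1.** The table lists $\zeta_k(-5)$ for the eleven fields of Proposition 2. It also gives a divisor $N_k$ of the numerator which is prime to $D_k$ and has no prime factor smaller than $19$.

| $d$ | $D_k$ | $\zeta_k(-5)$ | $N_k$ |
|---|---|---|---|
| 2 | 5 | 67/630 | 67 |
| 2 | 8 | 361/252 | 19 |
| 2 | 12 | 1681/126 | 41 |
| 2 | 13 | 33463/1638 | 109 |
| 2 | 17 | 5791/63 | 5791 |
| 2 | 21 | 17971/63 | 17971 |
| 2 | 24 | 3623/6 | 3623 |
| 2 | 28 | 88922/63 | 173 |
| 2 | 29 | 23537/14 | 23537 |
| 3 | 49 | −7393/63 | 7393 |
| 3 | 81 | −50353/27 | 43 |

For a quadratic field of discriminant $D$ and character $\psi$, the value is

$$\zeta_k(-5)=\frac{D^5}{1512}\sum_{x=1}^{D}\psi(x)\,\mathrm B_6(x/D),$$

where $\mathrm B_6$ is the Bernoulli polynomial. The two cubic values are in [PY3], 4.4.

**4.2.** For each type in Proposition 2, $\zeta_k(-5)$ is one of the factors of $\mathcal R$. Let $p$ be a prime dividing $N_k$. Since $p\nmid D_k$, the extension $k(\mu_p)/k$ is cyclic of degree $p-1\geqslant18$. We check, using 2.5, that every other factor of $\mathcal R$ is $p$-integral.

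- In a factor $\zeta_k(1-a)$ we have $a\leqslant16<p-1$.
- In a factor $\zeta_{\ell|k}(1-a)$ with $\ell/k$ quadratic, we have $[\ell(\mu_p):\ell]\geqslant(p-1)/2$. This exceeds $a$, since $a\leqslant8$ in type $D_n$, while $a\leqslant9$ and $p=67$ in type $E_6$.
- For a triality form, let $\ell'$ be the normal closure of $\ell/k$. It is totally real. The function $\zeta_{\ell|k}$ is either the product of the $L$-functions of two cubic characters of $k$, or the $L$-function of a cubic character of the quadratic subextension of $\ell'/k$. These characters cut out $\ell'$. As $\ell'\cap k(\mu_p)$ is abelian over $k$, it has degree at most $3$. So $[\ell'(\mu_p):\ell']\geqslant6>4$.

Thus $p$ divides the numerator of $\mathcal R$, contrary to Proposition 1. Therefore $G$ is of type $B_2$.

## 5. $G$ of type $B_2$

**5.1.** Here $\mathcal R=4^{-d}|\zeta_k(-1)\zeta_k(-3)|$, and its numerator must be a power of $2$. By 3.2 we have $\delta<8.18$, so the Hilbert class field argument now gives $dh_k\leqslant5$.

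If $h_k=2$, then $d=2$ and $D_k\leqslant53$, so $D_k=40$. If $h_k=1$, then (3) gives $D_k<2^{-1/5}\,7.285^d$. Hence $D_k$ is less than $47$, $337$, $2453$, $17870$ for $d=2,3,4,5$ respectively.

**5.2.** Seventeen fields with $d\geqslant3$ satisfy these bounds. They are listed, with $\zeta_k(-1)$ and $\zeta_k(-3)$, in [PY3], 4.2 and 4.4. Each discriminant below is followed by an odd divisor of the numerator of $\mathcal R$.

- $d=3$: 49 (79), 81 (199), 148 (577), 169 (103), 229 (31), 257 (31), 316 (19), 321 (37).
- $d=4$: 725 (541), 1125 (13), 1600 (11), 1957 (3541), 2000 (3793), 2048 (11), 2225 (43), 2304 (11).
- $d=5$: 14641 (71).

For $d=2$ we use Siegel's formulae

$$\zeta_k(-1)=\frac1{60}\sum_b\sigma_1\Big(\frac{D_k-b^2}4\Big),\qquad\zeta_k(-3)=\frac1{120}\sum_b\sigma_3\Big(\frac{D_k-b^2}4\Big),$$

where $b$ runs over the integers with $b^2<D_k$ and $b\equiv D_k \pmod 2$.

| $D_k$ | 5 | 8 | 12 | 13 | 17 | 21 | 24 |
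|---|---|---|---|---|---|---|---|
| $\zeta_k(-1)$ | 1/30 | 1/12 | 1/6 | 1/6 | 1/3 | 1/3 | 1/2 |
| $\zeta_k(-3)$ | 1/60 | 11/120 | 23/60 | 29/60 | 41/30 | 77/30 | 87/20 |

| $D_k$ | 28 | 29 | 33 | 37 | 40 | 41 | 44 |
|---|---|---|---|---|---|---|---|
| $\zeta_k(-1)$ | 2/3 | 1/2 | 1 | 5/6 | 7/6 | 4/3 | 7/6 |
| $\zeta_k(-3)$ | 113/15 | 157/20 | 141/10 | 1129/60 | 1577/60 | 448/15 | 2153/60 |

Only $k=\mathbb Q(\sqrt5)$ survives, and then $\mathcal R=1/28800$.

**5.3.** The group $G$ is the spin group of an anisotropic quadratic form in five variables. By the Hasse–Minkowski theorem, the form is definite at one real place $v_2$. So $r=1$, and $\mathcal G$ is $\mathrm{Spin}(4,1)$ or $\mathrm{Spin}(3,2)$. In the second case $\dim X=6$ and $\chi(X/\Pi)<0$. Hence $X=\mathbf H^4$. This proves Theorem 2, and with it Theorem 1.

## 6. $G$ of type $B_2$ and $k=\mathbb Q(\sqrt5)$

**6.1.** We now prove Theorem 3. Equation (2) becomes

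$$m\prod_ve'_v=14400\,[\Gamma:\Lambda]. \tag{7}$$

Write $G=\{g\in A: gg^*=1\}$, where $A$ is a central simple $k$-algebra of degree $4$ with a symplectic involution $*$. Equivalently, $G$ is the unitary group of a binary hermitian form over a quaternion algebra. Such forms are classified by their signatures. The algebra $A$ is nonsplit at both real places, so the set $T$ of finite places where it is nonsplit has even cardinality.

The field $k$ has class number one, and its fundamental unit $\varphi=(1+\sqrt5)/2$ has norm $-1$. So every ideal has a generator with any prescribed signs, and totally positive units are squares. We take $\varphi$ positive at $v_1$.

An element of $\Gamma$ is represented by a similitude of $(A,*)$, whose multiplier is well defined modulo squares. The multiplier is totally positive, and has even valuation wherever $P_v$ is hyperspecial. It is a square only for elements of $\Lambda$. Therefore

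$$[\Gamma:\Lambda]\ \text{ divides }\ 2^t, \tag{8}$$

where $t$ is the number of places at which $P_v$ is not hyperspecial.

**6.2.** The reductive quotients of the parahorics can be read from the tables of [T2]. With $q=q_v$ they give the following values.

| $v\notin T$ | $e'_v$ | $v\in T$ | $e'_v$ |
|---|---|---|---|
| $\mathrm{Sp}_4(q)$ | $1$ | $\mathrm{SL}_2(q^2)$ | $q^2-1$ |
| $\mathrm{SL}_2(q)^2$ | $q^2+1$ | $\mathrm U_2(q)$ | $(q-1)(q^2+1)$ |
| semisimple rank one | $(q+1)(q^2+1)$ | torus | $q^4-1$ |
| torus | $(q+1)^2(q^2+1)$ | | |

The number $q^2+1$ is divisible by neither $3$ nor $4$. If it divides $e'_v$, then by (7) and (8) it divides $50$, so $q\in\{2,3,7\}$. This is impossible, as these three primes are inert in $k$.

Hence $P_v$ is hyperspecial for $v\notin T$, and has reductive quotient $\mathrm{SL}_2(q_v^2)$ for $v\in T$. We call a coherent collection of parahorics with these properties *admissible*.

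**6.3. Lemma 2.** *The lattices defined by two admissible collections are conjugate by a similitude of $(A,*)$. Each contains the binary icosahedral group.*

*Proof.* Two admissible collections are locally conjugate, except at finitely many $v\notin T$ where they may have different hyperspecial types. Choose a totally positive $\lambda\in k$ with odd valuation at exactly those places. By the classification of hermitian forms, $\lambda$ is the multiplier of a similitude. Conjugation by this similitude makes all the types agree. Strong approximation now gives the first assertion.

It remains to construct one admissible collection whose lattice contains the required group. Let $H=(-1,-1)_k$, which is ramified exactly at the two real places. Let $\mathcal I\subset H$ be the icosian ring. It is a maximal order, and its group $\mathcal I^1$ of elements of norm one is binary icosahedral. Let $Q$ be the quaternion algebra ramified exactly at $T$, so that $A\cong H\otimes_kQ$.

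Choose a generator $c$ of $\prod_{v\in T}\mathfrak p_v$ that is positive at $v_1$ and negative at $v_2$. Since $c$ is a uniformizer at each $v\in T$, there is a pure quaternion $y\in Q$ with $y^2=c$. The orthogonal involution $\tau(x)=y\bar xy^{-1}$ of $Q$ is indefinite at $v_1$ and definite at $v_2$. By the classification by signatures, we may take $*$ to be the tensor product of the standard involution of $H$ with $\tau$.

Let $\mathcal O$ be a maximal order of $Q$ containing $y$. It is $\tau$-stable: at $v\notin T$ the element $y$ is a unit of $\mathcal O_v$, and at $v\in T$ the maximal order is unique. So $\mathfrak O=\mathcal I\otimes\mathcal O$ is a $*$-stable maximal order of $A$. Put $P'_v=G(k_v)\cap\mathfrak O_v$.

For $v\notin T$, the group $P'_v$ is the stabilizer of a symplectic lattice that is self-dual up to a scalar. It is therefore hyperspecial.

For $v\in T$, it is the stabilizer of one of the two kinds of modular quaternionic hermitian lattice (see [S]), and is a maximal parahoric. Its reductive quotient is $\mathrm{SL}_2(q_v^2)$ if $*$ acts trivially on the center $\mathbb F_{q_v^2}$ of the residue algebra of $\mathfrak O_v$, and $\mathrm U_2(q_v)$ otherwise. Both $x\mapsto\bar x$ and conjugation by the uniformizer $y$ induce the nontrivial automorphism of $\mathbb F_{q_v^2}/\mathbb F_{q_v}$. So $\tau$ induces the identity.

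Thus $(P'_v)$ is admissible, and its lattice contains $\mathcal I^1\otimes1$. ∎

**6.4.** Since $\Pi$ is torsion-free, every finite subgroup of $\Gamma/\{\pm1\}$ acts freely on the cosets of $\Pi$. By Lemma 2, $60$ divides $m$. So by (7) and (8),

$$\prod_{v\in T}(q_v^2-1)\quad\text{divides}\quad240\cdot2^{\#T}.$$

The smallest values of $q_v$ are $4$, $5$ and $9$. For these, $(q_v^2-1)/2$ equals $15/2$, $12$ and $40$. If $T$ is nonempty, it has at least two elements, so it must be $\{(2),(\sqrt5)\}$. But $15\cdot24$ does not divide $960$.

Therefore $T=\emptyset$, $\Gamma=\Lambda$ and $m=14400$. By Lemma 2 we may take $\Lambda$ to be the unitary group of the form $x\bar x-\varphi\, z\bar z$ on $\mathcal I^2$.

**6.5.** The group $\Lambda/\{\pm1\}$ is the rotation subgroup $W^+$ of $[5,3,3,3]$ (cf. [B]). Indeed, $W^+$ is arithmetic over $\mathbb Q(\sqrt5)$ by [V], and $\chi(W^+)=1/7200$. For $W^+$ in place of $\Pi$, the analogue of (7) is $m\prod e'_v=[\Gamma:\Lambda]$. Since $e'_v\geqslant15$ when $P_v$ is not hyperspecial, (8) forces $t=0$ and $m=1$. Lemma 2 then gives the identification.

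So $\Pi$ has index $28800$ in $[5,3,3,3]$. This is the symmetry group of the tessellation of $\mathbf H^4$ by regular 120-cells with dihedral angle $2\pi/3$. The stabilizer of a cell has order $14400$, so $\Pi$ has two orbits of cells. This proves the first assertion of Theorem 3.

## 7. Congruence subgroups of $[5,3,3,3]$

**7.1.** We now have $P_v\cong\mathrm{Sp}_4(\mathfrak o_v)$ for all $v$, and $q_v\geqslant4$. Recall that for $q\geqslant4$, a proper subgroup of $\mathrm{Sp}_4(q)$ has index at least $(q^4-1)/(q-1)\geqslant85$ ([KL], Table 5.2.A).

**Lemma 3.** *Let $U$ be a proper open subgroup of $P_v$ whose index divides $14400$. Then its image $\bar U$ in $\mathrm{Sp}_4(q_v)$ is a proper subgroup. If $v\neq(2)$, then $v=(\sqrt5)$, and $U$ has index $300$ or $600$.*

*Proof.* Let $p$ be the residue characteristic, and put $q=q_v$. The successive quotients of the congruence filtration of the kernel of reduction are copies of the Lie algebra $\mathfrak{sp}_4(q)$. Its dual is the space of quadratic forms on $\mathbb F_q^4$.

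Suppose $\bar U=\mathrm{Sp}_4(q)$. In each quotient, $U$ cuts out an invariant subgroup whose index is a power of $p$ dividing $14400$, and hence at most $64$. Its annihilator is an invariant set of at most $64$ quadratic forms. Since $64<85$, each of these forms is invariant. An invariant form is zero, because it has a nontrivial zero and the group is transitive on nonzero vectors. So $U=P_v$, a contradiction.

Now let $p$ be odd. The index of $\bar U$ divides $14400$.

If $p\geqslant7$, then $\bar U$ contains a Sylow $p$-subgroup, so it lies in a proper parabolic subgroup. Its index is then divisible by $q^2+1$, which is impossible as in 6.2.

If $q=9$ or $5$, then $\bar U$ contains an element of order $41$ or $13$ respectively. The only maximal subgroups containing such elements are the groups $\mathrm{Sp}_2(q^2).2$ ([BHR], Tables 8.12 and 8.13). Their indices are $3240$ and $300$. The first does not divide $14400$, so $q=5$.

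A subgroup of $\mathrm{Sp}_2(25).2$ of index dividing $48$ has order divisible by $25\cdot13$, and so contains $\mathrm{Sp}_2(25)$. Thus $\bar U$ has index $300$ or $600$. The kernel of reduction is a pro-$5$ group and $125\nmid14400$, so $U$ has the same index. ∎

**7.2.** Suppose that $\Pi$ is a congruence subgroup. By strong approximation, the action of $\Lambda$ on the set $\Omega=\Lambda/\widetilde\Pi$ of $14400$ elements extends to a continuous action of $\prod_vP_v$. Each $P_v$ is normal in this product, so its orbits have a common size dividing $14400$. By Lemma 3, $P_v$ acts trivially unless $v=(2)$ or $(\sqrt5)$.

If $P_{(\sqrt5)}$ acted nontrivially, it would have $24$ or $48$ orbits, permuted transitively by $P_{(2)}$. By Lemma 3, $\mathrm{Sp}_4(4)$ would then have a proper subgroup of index at most $48$, which it does not. So $P_{(2)}$ acts transitively on $\Omega$, and all other factors act trivially.

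Let $U\subset P_{(2)}$ be a point stabilizer. We have

$$\#\mathrm{Sp}_4(4)=2^8\cdot3^2\cdot5^2\cdot17=68\cdot14400,$$

and the kernel of reduction is a pro-$2$ group. So $\#\bar U$ is a multiple of $68$ and a divisor of $2^8\cdot17$. In particular, $\bar U$ is solvable.

An element of order $17$ acts irreducibly on $\mathbb F_4^4$. Hence $\bar U$ has no nontrivial normal $2$-subgroup, since the fixed space of such a subgroup would be invariant. Therefore $\bar U$ normalizes a subgroup of order $17$. This normalizer has order $68$. It thus equals $\bar U$, and $U$ is its full inverse image.

**7.3.** An involution $u\in\mathrm{Sp}_4(4)$ is determined up to conjugacy by the rank of $u-1$ and by whether $\langle x,ux\rangle$ vanishes identically [AS].

The group $\bar U$ contains a dihedral subgroup of order $34$ of a copy of $\mathrm{Sp}_2(16)$. An involution $u$ of this subgroup is a transvection over $\mathbb F_{16}$. So $u-1$ has rank $2$ over $\mathbb F_4$. Moreover, $\langle x,ux\rangle$ is the trace of the square of a nonzero $\mathbb F_{16}$-linear form, and is not identically zero.

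Now consider $\gamma=\mathrm{diag}(i,i)\in\Lambda$, where $i\in\mathcal I^1$ is the quaternion unit. Since $i\not\equiv1\pmod{2\mathcal I}$, the reduction of $\gamma$ modulo $2$ acts by a transvection on each of two orthogonal symplectic planes. It therefore has the same two invariants as $u$.

It follows that a $P_{(2)}$-conjugate of $\gamma$ lies in $U$, so $\gamma$ fixes a point of $\Omega$. As $\gamma^2=-1$, the group $\Pi$ contains an element of order $2$. This contradiction completes the proof of Theorem 3.
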